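\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bd}{\dim_{\textup{B}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}

\title{Box dimensions of $(\times\m,\times\n)$-invariant sets by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Fraser and Jurga for the box dimension of a sofic
$(\times\m,\times\n)$-invariant set. Paths are broken into loops, whose labels obey an exponential
bound with no error term. No auxiliary results on the entropy of sofic shifts are then needed, and
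the covering numbers are determined up to a logarithmic factor. We also give short proofs of their
results on coded subshifts, one of which needs a corrected hypothesis. In particular, their transitive
example of dimension drop is replaced by a general padding argument.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $\n>\m\geq2$. This note concerns compact subsets of the torus which are mapped into
themselves by
\[
T(x,y)=(\m x \text{ mod } 1,\ \n y \text{ mod } 1).
\]
Such sets are described by their digit expansions. Put $\Delta=\{1,\dots,\m\}\times\{1,\dots,\n\}$ and
define $\Pi:\Delta^\N\to[0,1]^2$ by
\[
\Pi\big((a_1,b_1)(a_2,b_2)\dots\big)=\sum_{p=1}^\infty\Big(\frac{a_p-1}{\m^p},\frac{b_p-1}{\n^p}\Big).
\]
The sets in question are the images $\Pi(\Sigma)$ of \emph{subshifts}, that is, of non-empty closed sets
$\Sigma\subseteq\Delta^\N$ which the left shift maps into themselves.

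We write $\Sigma^*$ for the set of finite words occurring in $\Sigma$, $\Sigma_p$ for those of length
$p$, and $h(\Sigma)=\lim_{p\to\infty}\frac1p\log\#\Sigma_p$ for the entropy. The map $\pi$ replaces
each digit $(a,b)$ of a word or sequence by $a$. A subshift is \emph{topologically transitive} if any
$w,w'\in\Sigma^*$ can be joined to form a word $wcw'\in\Sigma^*$, and \emph{topologically mixing}
if, for each $w,w'$, this can be done with $c$ of every sufficiently large length. Let $N_\delta(E)$ be
the least number of sets of diameter at most $\delta$ that cover $E$. The box dimensions $\lbd E$ and
$\ubd E$ are the lower and upper limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta\to0$, and
$\bd E$ is their common value when they agree.

The formula
\begin{equation}\label{usual}
\bd\Pi(\Sigma)=D\big(h(\Sigma),h(\pi\Sigma)\big),\qquad\text{where}\quad
D(x,y)=\frac{x}{\log\n}+y\Big(\frac1{\log\m}-\frac1{\log\n}\Big),
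\end{equation}
was found for full shifts by Bedford \cite{bedford} and McMullen \cite{mcmullen}. It holds for
transitive subshifts of finite type \cite{deliu}, for mixing sofic subshifts \cite{kp}, and under weak
specification \cite[Proposition 3.3]{feng}. For general subshifts the box dimension need not exist
\cite{jurga}. Fraser and Jurga \cite{fj} computed it for every sofic subshift, and Qiu and Wang
\cite[Proposition 7.2]{qw} have recently treated the sofic case in higher dimensions.

Our main purpose is to simplify the proof of the Fraser--Jurga formula. A subshift $\Sigma$ is
\emph{sofic} if it is the set of labels of the infinite paths in a finite directed graph $G$ whose edges
are labelled by digits. One then says that $G$ \emph{presents} $\Sigma$. The \emph{irreducible
components} $G_i$ of $G$ are its maximal strongly connected subgraphs with at least one edge, and
$\Sigma_{G_i}$ is the subshift presented by $G_i$. We write $i\to j$ if some path leads from $G_i$
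to $G_j$. This includes the case $i=j$.

\begin{thm}[Theorem 1.2, \cite{fj}]\label{main}
If $\Sigma$ is a sofic subshift presented by $G$, then $\bd\Pi(\Sigma)$ exists and equals
\[
s:=\max_{i\to j}\left\{\frac{h(\Sigma_{G_i})}{\log\n}
+h(\pi\Sigma_{G_j})\Big(\frac1{\log\m}-\frac1{\log\n}\Big)\right\}.
\]
\end{thm}

The proof in \cite{fj} rests on two asymptotic statements. The first is that, in an irreducible graph,
the paths starting or ending at any prescribed vertex carry full entropy \cite[Lemma 3.3]{fj}. The
second is that the entropy of a sofic shift is the largest entropy of a component
\cite[Lemma 3.4]{fj}, and it is applied to auxiliary shifts formed from the parts of $G$ before and
after each component.

We need neither statement. From \cite{fj} we keep the idea of cutting a path at the time when its
vertical digits stop mattering, and that of joining two components by a short path. The difference is
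that we break paths into \emph{loops}. Loops at a fixed vertex can be freely concatenated, so in a
component of entropy $h$,
\[
\#\{\text{labels of loops of length $p$ at a fixed vertex}\}\ \leq\ e^{ph}\ \leq\
\#\{\text{labels of paths of length $p$}\}.
\]
This takes one line to prove, and it is all that we use about entropy. The left inequality gives the
upper bound in Theorem \ref{main} and the right inequality gives the lower bound. Since neither has an
error term, no $\varepsilon$ appears and the conclusion is sharper: if $G$ has $d$ vertices, then there
is $C\geq1$ such that for all small $\delta$
\begin{equation}\label{sharp}
C^{-1}\delta^{-s}\leq N_\delta(\Pi(\Sigma))\leq C\delta^{-s}|\log\delta|^{2d}.
\end{equation}

The other theorems of \cite{fj} concern the coded subshifts of Blanchard and Hansel \cite{bh}. Given
a non-empty set $\C$ of non-empty words, called \emph{generators}, the associated \emph{coded
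subshift} is the subshift whose words are the subwords of finite concatenations of generators. The
first of these theorems shows that transitivity does not imply \eqref{usual}.

\begin{thm}[cf.\ Theorem 1.3, \cite{fj}]\label{drop}
For all $\n>\m\geq2$ there is a topologically mixing, hence transitive, coded subshift $\Sigma$ such that
$0<h(\pi\Sigma)<h(\Sigma)$ and
\[
\bd\Pi(\Sigma)=\max\left\{\frac{h(\Sigma)}{\log\n},\frac{h(\pi\Sigma)}{\log\m}\right\}.
\]
\end{thm}

In \cite{fj} a particular subshift, with $\n\geq5$, is analysed through a binomial count of its words,
a computation of its entropy and a covering estimate in three cases. We show instead, by one estimate,
that \emph{every} subshift $X$ with $h(\pi X)>0$ lies in a mixing coded subshift with the same
entropies and box dimensions (Proposition \ref{pad}). It then suffices to take for $X$ a union of two
full shifts.

In the opposite direction, let $\G_p$ be the set of concatenations of generators of total length $p$,
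and put
\[
h=\limsup_{p\to\infty}\tfrac1p\log\#\G_p,\qquad h_\pi=\limsup_{p\to\infty}\tfrac1p\log\#\pi\G_p.
\]

\begin{thm}[Theorem 1.4, \cite{fj}]\label{free}
A coded subshift with $h=h(\Sigma)$ and $h_\pi=h(\pi\Sigma)$ satisfies \eqref{usual}.
\end{thm}

Our proof of this is essentially the original one, and is included for completeness. To state a test
for its hypotheses, let $\LL_p$ be the set of words of length $p$ that are subwords of generators, and put
\[
\ell=\limsup_{p\to\infty}\tfrac1p\log\#\LL_p,\qquad f(t)=\sum_{c\in\C}e^{-t|c|},
\]
where $|c|$ is the length of $c$ and $f(-\infty)=\infty$. Define $\ell_\pi$ and $f_\pi$ in the same way
from the set $\pi\C$. A set of generators has \emph{unique decomposition} if each word is a
concatenation of its members in at most one way.

\begin{thm}[cf.\ Theorem 1.5, \cite{fj}]\label{test}
If $\C$ and $\pi\C$ have unique decomposition, $f(\ell)>1$ and $f_\pi(\ell_\pi)>1$, then the coded
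subshift generated by $\C$ satisfies \eqref{usual}.
\end{thm}

This differs from the statement in the September 2020 version of \cite{fj}, where $\LL_p$ contains only
prefixes and suffixes of generators. With that definition the statement is false, as we show in
\S\ref{counter}.

\section{Preliminaries}

The notation $A\lesssim B$ means $A\leq CB$ with $C$ independent of the scale $\delta$ and of the
lengths of the words being counted, and $A\approx B$ means $A\lesssim B\lesssim A$.

For $0\leq k\leq l$ and a word $w$ of length $l$, let $\pi_k w$ be obtained by keeping the first $k$
digits of $w$ and applying $\pi$ to the others. Put
\[
Q(k,l)=Q_\Sigma(k,l)=\#\pi_k\Sigma_l.
\]
Whenever a scale $0<\delta<1$ is given we take
$k=\lceil\log(1/\delta)/\log\n\rceil$ and $l=\lceil\log(1/\delta)/\log\m\rceil$, so that for fixed $x,y$
\begin{equation}\label{scale}
e^{kx+(l-k)y}\approx\delta^{-D(x,y)}.
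\end{equation}
The first lemma is the usual count of approximate squares \cite{bedford,mcmullen}.

\begin{lma}\label{squares}
For every subshift $\Sigma\subseteq\Delta^\N$ we have $N_\delta(\Pi(\Sigma))\approx Q(k,l)$.
\end{lma}

\begin{proof}
Divide $[0,1]^2$ into a grid of closed $\m^{-l}\times\n^{-k}$ rectangles. These are indexed by the
digits $a_1,\dots,a_l,b_1,\dots,b_k$, and $\Pi$ sends each sequence into the rectangle indexed by its own
digits. Every word of $\Sigma_l$ begins some sequence of $\Sigma$, so $\pi_k\Sigma_l$ indexes $Q(k,l)$
rectangles which cover $\Pi(\Sigma)$ and all meet it. Their side lengths lie in $[\delta/\n,\delta]$.
Hence each is covered by four sets of diameter at most $\delta$, and any such set meets at most
$(\n+2)^2$ of them.
\end{proof}

The second lemma is also standard. Bounds of this kind are used in the study of measures of maximal
entropy, see \cite{bowen} and \cite[\S5.1]{ct}.

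\begin{lma}\label{exact}
Let $X$ be a subshift on a finite alphabet and let $p\geq1$. If every finite concatenation of words from
$A\subseteq X_p$ belongs to $X^*$, then $\#A\leq e^{ph(X)}$. Moreover, $e^{ph(X)}\leq\#X_p$.
\end{lma}

\begin{proof}
Take $r$th roots in $(\#A)^r\leq\#X_{rp}\leq(\#X_p)^r$ and let $r\to\infty$.
\end{proof}

\section{Sofic invariant sets}

Let $G$ have $d$ vertices and present $\Sigma$. Abbreviate $h_i=h(\Sigma_{G_i})$ and
$g_j=h(\pi\Sigma_{G_j})$, so that $s=\max_{i\to j}D(h_i,g_j)$. By a \emph{loop} we mean a path, possibly
empty, which ends at the vertex where it starts. We call this vertex its \emph{base}. A loop may pass
through its base, or any other vertex, many times.

\subsection{Examples}\label{ex}

Let $G$ have a vertex $u$ carrying three self-loops labelled $(2,1)$, $(2,2)$, $(2,3)$, and a vertex $v$
carrying two labelled $(1,1)$, $(2,1)$. It presents
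\begin{equation}\label{X}
X=\{(2,1),(2,2),(2,3)\}^\N\cup\{(1,1),(2,1)\}^\N.
\end{equation}
Here $h(X)=\log3$, $h(\pi X)=\log2$ and $Q_X(k,l)\approx3^k+2^l$. By Lemma \ref{squares},
\begin{equation}\label{dimX}
\bd\Pi(X)=\max\left\{\frac{\log3}{\log\n},\frac{\log2}{\log\m}\right\}<D(\log3,\log2).
\end{equation}
According to Theorem \ref{main}, adding an edge from $v$ to $u$ leaves the dimension unchanged, whereas
adding one from $u$ to $v$ instead raises it to $D(\log3,\log2)$.

Some logarithmic factor is needed in \eqref{sharp}. Indeed, if two vertices each carry one self-loop
labelled $(1,1)$ and are joined by one edge labelled $(2,1)$, then $s=0$ and $Q(k,l)=l+1$.

\subsection{Proofs}

We prove \eqref{sharp}, which implies Theorem \ref{main}. By Lemma \ref{squares} it is enough to show
that $\delta^{-s}\lesssim Q(k,l)\lesssim l^{2d}\delta^{-s}$. Assume that $\delta$ is so small that
$k\geq d$ and $l-k\geq d$.

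\begin{proof}[Proof of the lower bound]
Choose $i\to j$ with $D(h_i,g_j)=s$. By Lemma \ref{exact}, the paths of length $k$ in $G_i$ have at
least $e^{kh_i}$ labels. So for some vertex $u$ of $G_i$, the set $A$ of labels of those ending at $u$
satisfies $\#A\geq e^{kh_i}/d$. Likewise, for some vertex $v$ of $G_j$, the set $B$ of labels of paths
of length $l-k$ in $G_j$ starting at $v$ satisfies $\#\pi B\geq e^{(l-k)g_j}/d$.

Let $c$ label a shortest path from $u$ to $v$, so that $|c|<d$. If $w\in A$ and $w'\in B$, then $wcw'$
labels a path which ends in $G_j$ and can therefore be continued forever. Thus
$wcw'\in\Sigma_{l+|c|}$. Since $\pi_k(wcw')$ determines both $w$ and $\pi w'$,
\[
d^{-2}e^{kh_i+(l-k)g_j}\leq\#A\,\#\pi B\leq Q(k,l+|c|)\leq\m^d\,Q(k,l).
\]
By \eqref{scale}, the left-hand side is comparable to $\delta^{-s}$.
\end{proof}

\begin{proof}[Proof of the upper bound]
We use the classical last-exit decomposition. Given a finite path, let $\lambda_1$ be the part up to its
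last visit to its starting vertex. If the path goes on, let $e_1$ be the next edge and repeat with the
remainder, which avoids that vertex. This writes the path as
\[
\lambda_1e_1\lambda_2\cdots e_{r-1}\lambda_r\qquad(r\leq d),
\]
an alternating sequence of loops and single edges. Its \emph{skeleton} is the list of the single edges
together with the base and the length of each loop. The paths of length at most $l$ have
$\lesssim l^d$ skeletons.

Cut each path of length $l$ into a \emph{head} of length $k$ and a \emph{tail} of length $l-k$, and fix
one of the $\lesssim l^{2d}$ pairs of skeletons which arise. Both contain a non-empty loop, because
$k,l-k\geq d$, and a non-empty loop stays in the component of its base. Among the components of the
non-empty loops of the head choose $G_i$ with $h_i$ largest. Among those of the tail choose $G_j$ with
$g_j$ largest. The head precedes the tail, so $i\to j$.

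Loops with a common base can be freely concatenated. By Lemma \ref{exact}, a loop of length $p$ in the
head therefore has at most $e^{ph_i}$ possible labels, and a loop of length $p$ in the tail has at most
$e^{pg_j}$ possible projected labels. Together with the skeletons, these data determine the image under
$\pi_k$ of the label of the whole path. Multiplying over the loops, our pair of skeletons contributes at
most
\[
e^{kh_i+(l-k)g_j}\approx\delta^{-D(h_i,g_j)}\leq\delta^{-s}
\]
elements to $\pi_k\Sigma_l$. Hence $Q(k,l)\lesssim l^{2d}\delta^{-s}$.
\end{proof}

\section{Coded subshifts}

Let $\Sigma$ be the coded subshift generated by $\C$. Then $\pi\Sigma$ is the coded subshift generated
by $\pi\C$.

\begin{proof}[Proof of Theorem \ref{free}]
Fix $p,q\geq1$ with $\G_p$ and $\G_q$ non-empty. Concatenate $\lfloor k/p\rfloor$ words of $\G_p$ and
then $\lfloor(l-k)/q\rfloor$ words of $\G_q$, and extend the result to a word of $\Sigma_l$. Its image
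under $\pi_k$ determines the former words and the projections of the latter. Therefore
\[
(\#\G_p)^{\lfloor k/p\rfloor}(\#\pi\G_q)^{\lfloor(l-k)/q\rfloor}\leq Q(k,l)
\leq\#\Sigma_k\,\#\pi\Sigma_{l-k},
\]
where the second inequality comes from cutting words after $k$ digits. By Lemma \ref{squares},
\[
D\big(\tfrac1p\log\#\G_p,\tfrac1q\log\#\pi\G_q\big)\leq\lbd\Pi(\Sigma)\leq\ubd\Pi(\Sigma)
\leq D\big(h(\Sigma),h(\pi\Sigma)\big).
\]
Suitable $p$ and $q$ bring the left-hand side arbitrarily close to $D(h,h_\pi)$, which by hypothesis is
the right-hand side.
\end{proof}

\subsection{Unique decomposition}

The following generating function argument is close to that of Pavlov \cite[Theorem 1.3]{pavlov}. It
takes the place of the theory of countable Markov shifts used in \cite{fj}.

\begin{proof}[Proof of Theorem \ref{test}]
Let $\G_0$ and $\LL_0$ consist of the empty word. By monotone convergence, $f(t)>1$ for some $t>\ell$.
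Unique decomposition gives
\[
\sum_{p\geq0}\#\G_p\,e^{-tp}=\sum_{r\geq0}f(t)^r=\infty,
\]
so $h\geq t>\ell$. Every word of $\Sigma_p$ belongs to $\LL_{p_1}\G_{p_2}\LL_{p_3}$ for one of the at most
$(p+1)^2$ triples with $p_1+p_2+p_3=p$. Hence $h(\Sigma)\leq\max\{\ell,h\}=h\leq h(\Sigma)$. The same
argument for $\pi\C$ gives $h_\pi=h(\pi\Sigma)$, and Theorem \ref{free} applies.
\end{proof}

\subsection{Examples}

\subsubsection{Mixing subshifts with dimension drop}

Padding words with long constant blocks is a familiar source of coded subshifts, see
\cite{fj,pavlov}. If the padding is placed on both sides, it can be analysed without knowing anything
about the words being padded. Write $o=(1,1)$, and $o^p$ for the word made of $p$ copies of $o$.

\begin{prop}\label{pad}
Let $X\subseteq\Delta^\N$ be a subshift with $h(\pi X)>0$, and let $M\in\N$ be so large that
$M^{1/M}(1+\m\n/M)\leq e^{h(\pi X)}$. The coded subshift $\Sigma$ generated by
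\[
\C=\{o\}\cup\{o^{M|w|}\,w\,o^{M|w|}\;:\;w\in X^*,\ |w|\geq1\}
\]
is topologically mixing and contains $X$. Moreover $h(\Sigma)=h(X)$ and $h(\pi\Sigma)=h(\pi X)$, and
$\Pi(\Sigma)$ has the same lower and upper box dimensions as $\Pi(X)$.
\end{prop}

\begin{proof}
Any number of copies of $o$ may be placed between two concatenations of generators, so $\Sigma$ is
mixing. Also $X^*\subseteq\Sigma^*$, so $X\subseteq\Sigma$. We claim that for all $0\leq k\leq l$
\begin{equation}\label{compare}
Q_X(k,l)\leq Q_\Sigma(k,l)\leq\big((l+1)^2+1\big)\,Q_X(k,l).
\end{equation}
The cases $k=l$ and $k=0$ then give the entropies, and Lemma \ref{squares} gives the dimensions.

Only the second inequality needs proof. Call $w$ the \emph{core} of the generator
$o^{M|w|}wo^{M|w|}$, and the blocks on either side its \emph{pads}. View each word of $\Sigma_l$ as a
window in a concatenation of generators.

A window meeting at most one core has the form $o^pwo^q$ with $w\in X^*$, possibly empty. Extend $w$ on
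the right to $w'\in X_l$. Then $\pi_k(o^pwo^q)$ is determined by $p$, $q$ and $\pi_kw'$. So these windows
contribute at most $(l+1)^2Q_X(k,l)$ to $Q_\Sigma(k,l)$.

A window meeting two or more cores contains an entire pad of every core that it meets. Hence at most
$l/M$ of its digits differ from $o$. Give weight $M^{-r}$ to each word of $\Delta^l$ with exactly $r$
digits different from $o$. The total weight is at most $(1+\m\n/M)^l$, and each of our windows has weight
at least $M^{-l/M}$. By the choice of $M$ and Lemma \ref{exact}, the number of such words is at most
\[
\big(M^{1/M}(1+\m\n/M)\big)^l\leq e^{lh(\pi X)}\leq\#\pi X_l\leq Q_X(k,l).
\]
This proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drop}]
Apply Proposition \ref{pad} to the subshift \eqref{X}, and use \eqref{dimX}.
\end{proof}

\subsubsection{Prefixes and suffixes do not suffice in Theorem \ref{test}}\label{counter}

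A word lying strictly inside one generator need not split into a suffix, a concatenation of generators
and a prefix. This point is taken into account in \cite{pavlov} and is noted in \cite{reyes}. The next
example shows that it affects the dimension.

Let $X$ be given by \eqref{X}, and take $M$ and $\Sigma$ from Proposition \ref{pad}. Let $\Sigma'$ be
generated by
\[
\C'=\{o^{M|w|^2}\,w\,o^{M|w|^2}\;:\;w\in X^*\text{ begins with }(2,1)\}.
\]
Any word of $X^*$ stays in $X^*$ when $(2,1)$ is put in front of it, and each member of $\C'$ is a
concatenation of members of $\C$. Thus $X\subseteq\Sigma'\subseteq\Sigma$, and $\Sigma'$ violates
\eqref{usual} by Proposition \ref{pad} and \eqref{dimX}.

On the other hand, the initial constant block of a generator in $\C'$ or in $\pi\C'$ has length exactly
$M|w|^2$, which determines the length of the generator. So both sets have unique decomposition. A prefix or
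suffix of length $p$ other than $o^p$ comes from a generator with $|w|<\sqrt p$, and there are only
$e^{O(\sqrt p)}$ of these. If $\LL_p$ contained only prefixes and suffixes, we would therefore have
$\ell=\ell_\pi=0$ and $f(\ell)=f_\pi(\ell_\pi)=\infty$, and all the hypotheses of Theorem \ref{test}
would hold.

\end{document}
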